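\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\fil}{\mathtt{fill}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\withr}{P|r_j,\mathrm{prec},p_j=1|k\text{-sched},C_{\max}}
\newcommand{\nor}{P|\mathrm{prec},p_j=1|k\text{-sched},C_{\max}}

\title{Partial Scheduling of Unit Jobs with Precedence Constraints:\\ a $2^k$ Algorithm and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{partial scheduling} only $k$ of the $n$ given jobs need to be processed. For unit jobs with release dates and a precedence graph $G=(V,E)$ on identical machines, Nederlof and Swennenhuis showed how to minimize the makespan in $\Oh(8^kk(|V|+|E|))$ time.

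We first reduce the run time to $\Oh(2^kk(|V|+|E|))$. We then show that the base $2$ is optimal under the \textsc{Max-3-SAT} hypothesis, even without release dates and for makespan $2$. More precisely, a $2^{(1-\delta)k}n^{\Oh(1)}$ time algorithm would solve \textsc{Max-$d$-SAT} on $N$ variables in randomized time $\Oh(2^{(1-\delta/2)N})$ for every fixed $d$. Finally, we exclude $2^{o(k)}n^{\Oh(1)}$ time unless $\mathsf{FPT}=\mathsf{W}[1]$. Neither lower bound uses the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}
Scheduling unit jobs under precedence constraints is among the oldest problems in combinatorial optimization. It has been known since the 1970s to be $\mathsf{NP}$-hard when the number of machines is part of the input~\cite{Ull,LRK}. \emph{Parameterized Complexity} asks which features of an instance are responsible for such hardness, and its fine-grained form asks for the exact dependence of the run time on them. In this paper we answer the fine-grained question when the parameter is the number of jobs that get processed.

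\subparagraph*{Partial Scheduling.}
Suppose that a scheduler has a large pool of jobs and needs to complete any $k$ of them as early as possible. A job may only be chosen together with its predecessors, so selecting the jobs and ordering them cannot be separated. Nederlof and Swennenhuis~\cite{NS} classified forty variants of this problem. Their main theorem solves $\withr$ in $\Oh(8^kk(|V|+|E|))$ time, and to our knowledge this bound has not been improved. The lower bound they list, due to Jansen, Land and Kaluza~\cite{JLK}, excludes $2^{o(\sqrt{k\log k})}n^{\Oh(1)}$ time under the Exponential Time Hypothesis (ETH). They left the gap between the two bounds open.

\subsection{Our Results}
Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
 & Run Time & Assumption & Source\\ \hline\hline
Achieved & $\Oh(8^kk(|V|+|E|))$ & none & \cite{NS}\\
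 & $\Oh(2^kk(|V|+|E|))$ & none & Theorem~\ref{thm:alg}\\ \hline
Excluded & $2^{o(\sqrt{k\log k})}n^{\Oh(1)}$ & ETH & \cite{JLK}\\
 & $(2-\eps)^kn^{\Oh(1)}$ & \textsc{Max-3-SAT} hypothesis & Theorem~\ref{thm:base}\\
 & $2^{o(k)}n^{\Oh(1)}$ & $\mathsf{FPT}\ne\mathsf{W}[1]$ & Theorem~\ref{thm:w1}
\end{tabular}
\caption{Bounds for cases 5 and 6 in the classification of~\cite{NS}. The algorithms allow release dates, and the lower bounds hold without them.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm for $\withr$ that runs in $\Oh(2^kk(|V|+|E|))$ time, where $G=(V,E)$ is the precedence graph.\footnote{As in~\cite{NS}, arithmetic on release dates has unit cost.}
\end{theorem}

If $k=n$ and there are no release dates, $\Oh(1.995^n)$ time is possible~\cite{NSW22}. One might therefore expect a base below $2$ for partial scheduling as well. Our second result is evidence that there is none.

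\begin{theorem}\label{thm:base}
Let $0<\delta<1$ and $c\ge1$. Suppose that $\Oh(2^{(1-\delta)k}n^c)$ time suffices to decide whether an instance of $\nor$ has makespan at most $2$. Then for every fixed $d$, \textsc{Max-$d$-SAT} on $N$ variables has a bounded-error randomized algorithm with run time $\Oh(2^{(1-\delta/2)N})$.
\end{theorem}

The \emph{\textsc{Max-3-SAT} hypothesis} (see~\cite{LVW,EFMR}), which we take in its randomized form, says that \textsc{Max-3-SAT} has no $\Oh((2-\eps)^N)$ time algorithm for any $\eps>0$. Under this hypothesis Theorem~\ref{thm:alg} is optimal up to polynomial factors. Since the saving in Theorem~\ref{thm:base} does not depend on $d$, it is even enough that for every $\eps$ \emph{some} width $d$ is this hard.

The choice of assumption matters, because a refutation of ETH was announced in October 2026~\cite{ETH}. We are not aware of an extension of that result to \textsc{Max-$d$-SAT} with arbitrarily many clauses. Our third result rests on the basic assumption of parameterized complexity, which is not known to be affected~\cite{AfterETH}.

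\begin{theorem}\label{thm:w1}
Unless $\mathsf{FPT}=\mathsf{W}[1]$, there is no computable, nondecreasing and unbounded function $\sigma$ such that $\nor$ can be solved in $2^{k/\sigma(k)}n^{\Oh(1)}$ time.
\end{theorem}

\subsection{Our new Methods}

\subparagraph*{The algorithm.}
We keep the outline of~\cite{NS}: run a dynamic program on job sets that do not reach deep into $G$, and finish greedily. The bound $8^k$ arises there from $4^k$ antichains, each with up to $2^k$ transitions. We reduce both factors.

First, we sort the jobs by release date and only consider sets $I$ that lie among the first $k$ jobs whose predecessors are all in $I$. Such a set is described by $k$ binary decisions. Second, we add one job at a time, in the style of Held and Karp~\cite{HK}. Each time slot is filled in \emph{decreasing} order, so the last job added tells us which jobs may still join that slot.

\subparagraph*{The lower bound on the base.}
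A schedule with two slots can express the following task: choose half of a universe of size $u$ so that it contains $\ell$ sets of a given family. This costs $k=u+2\ell$. A tight reduction thus needs almost one variable per element, and $\ell\ll u$. We obtain a small $\ell$ by sampling from a much larger family, which works only if every dishonest choice contains far fewer sets than an honest one. There are two obstacles.
\begin{enumerate}
\item An assignment may violate just one constraint. We cut the variables into a constant number of pieces and guess a few linear combinations of the pieces. The resulting constraints stay unsatisfiable when several pieces are erased.
\item If a piece is stored in a fixed part of the universe, then choosing that whole part yields all of its exponentially many values at once. We instead read each piece through a random \emph{adaptive} decision tree. This keeps the number of values so small that a mild penalty on unevenly spread choices outweighs it.
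\end{enumerate}

\subsection{Related Work}
For the case $k=n$ without release dates, Nederlof, Swennenhuis and W\k{e}grzycki gave the algorithm mentioned above~\cite{NSW22}, and another that is subexponential on $m=o(n)$ machines~\cite{NSW25}. Recent manuscripts give polynomial time algorithms for three machines~\cite{Three} and for every fixed number of machines~\cite{Jan}. In this paper the number of machines is unrestricted and $n$ may be much larger than $k$.

Our reductions use several known ideas. Controlling the number of jobs per slot with chains and filler jobs goes back to Ullman~\cite{Ull} and to Lenstra and Rinnooy Kan~\cite{LRK}. Encoding bits by half-size subsets of blocks appears in Cygan et al.~\cite{CNF}. Subsampling was used by Chalermsook et al.~\cite{Gap} to prove hardness of \textsc{Biclique}. Lemma~\ref{lem:robust} is in the spirit of algebraic proof systems with short proofs~\cite{ARW,RR}, and storing data as a solution of random constraints is the idea behind satisfiability filters~\cite{Filter}. Theorem~\ref{thm:w1} uses the standard connection between witnesses of length $f(\kappa)\log n$ and the $\mathsf{W}$-hierarchy~\cite{ADF}.

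\subsection{Organization of this paper}
Section~\ref{sec:prel} fixes our conventions. Sections~\ref{sec:alg}, \ref{sec:base} and~\ref{sec:w1} prove Theorems~\ref{thm:alg}, \ref{thm:base} and~\ref{thm:w1}, and Section~\ref{sec:conc} lists what remains open. Lemmas marked with $\dagger$ are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}
We use the three-field notation as extended in~\cite{NS}. An instance of $\withr$ consists of a directed acyclic graph $G=(V,E)$ on $n$ jobs, integer release dates $r_j\ge1$, a number of machines $m$, and an integer $1\le k\le n$. We write $i\prec j$ if $G$ has a path of positive length from $i$ to $j$.

A schedule assigns some of the jobs to slots $1,2,\dots$, with at most $m$ jobs per slot. If job $j$ is assigned to slot $t$, then $r_j\le t$ must hold and every $i\prec j$ must be assigned to an earlier slot. The \emph{makespan} is the last slot used, and we minimize it over schedules of at least $k$ jobs. Dropping the latest jobs shows that schedules of exactly $k$ jobs suffice.

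In \textsc{Max-$d$-SAT} we are given a set of clauses with at most $d$ literals each, and ask how many of them can be satisfied simultaneously.

Besides the inequalities of Chebyshev, Chernoff and Hoeffding we use one union bound: a sum of independent $0/1$ variables with mean $\mu$ is at least $\ell$ with probability at most $\mu^\ell/\ell!\le(e\mu/\ell)^\ell$.

\section{The Algorithm: Precedence Constraints, Release Dates and Unit Processing Times}\label{sec:alg}

\subparagraph*{Notation for Posets.}
After raising release dates along a topological order, we may assume that $i\prec j$ implies $r_i<r_j$. We number the jobs $1,\dots,n$ so that $r_1\le\dots\le r_n$.\footnote{This fits in the time bound. Find the $k$-th smallest release date $r^*$ by linear-time selection. The optimum is less than $r^*+k$, so jobs with $r_j\ge r^*+k$ can be deleted. Fewer than $k$ jobs have $r_j<r^*$, and the others can be bucket sorted.} In particular, $i\prec j$ implies $i<j$. The words `smaller' and `larger' always refer to this numbering.

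An \emph{ideal} is a set $I$ of jobs that is closed under taking predecessors. We write $\max(I)$ for the set of $\prec$-maximal jobs of $I$, and $\av(I)$ for the set of jobs outside $I$ whose predecessors all lie in $I$. We abbreviate $I\cup\{y\}$ and $I\setminus\{x\}$ to $I+y$ and $I-x$.

\begin{definition}
The \emph{window} $\win(I)$ of an ideal $I$ consists of the $k$ smallest jobs of $I\cup\av(I)$, or of all of them if there are fewer than $k$. A \emph{state} is a pair $(I,y)$ with $y\in\av(I)$ and $I+y\subseteq\win(I)$.
\end{definition}

\begin{lemma}[$\dagger$]\label{lem:count}
At most $2^k$ ideals satisfy $I\subseteq\win(I)$, and they can be listed in $\Oh(2^k(|V|+|E|))$ time. If $(I,y)$ is a state and $x\in\max(I)$, then $(I-x,x)$ is a state.
\end{lemma}

\subparagraph*{The Algorithm.}
We number the places in a schedule consecutively, so that slot $t$ consists of the \emph{positions} $m(t-1)+1,\dots,mt$. A schedule is \emph{sorted} if the jobs of each slot occupy its first positions in decreasing order. Any schedule can be sorted without moving a job to another slot.

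For a state $(I,y)$, let $S(I,y)$ be the least position of $y$ in a sorted schedule that processes exactly $I+y$ and has $y$ in its last occupied position. Define
\[
\nxt(p,x,y)=\begin{cases}p+1,&\text{if }y<x,\\ m\cdot\max\{\lceil p/m\rceil,\,r_y-1\}+1,&\text{if }y>x.\end{cases}
\]
This function is nondecreasing in $p$.

\begin{lemma}\label{lem:rec}
For every state $(\emptyset,y)$ we have $S(\emptyset,y)=m(r_y-1)+1$. For every state $(I,y)$ with $I\neq\emptyset$,
\[S(I,y)=\min_{x\in\max(I)}\nxt\big(S(I-x,x),x,y\big).\]
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, take a sorted schedule of $I+y$ that ends with $y$. Let $x$ be the job before $y$, at position $p$. Then $x\in\max(I)$ and $p\ge S(I-x,x)$. If $y>x$, then $y$ lies in a later slot than $x$. In both cases the position of $y$ is at least $\nxt(p,x,y)$.

Conversely, let $x\in\max(I)$, take a sorted schedule of $I$ that ends with $x$ at position $p$, and put $y$ at position $\nxt(p,x,y)$. The release date of $y$ is respected, by definition if $y>x$ and because $r_y\le r_x$ if $y<x$. If $y$ opens a new slot, the schedule is feasible and sorted. Otherwise $y<x$, and $y$ joins a slot whose jobs are all at least $x$. None of them is a predecessor of $y$, so again the schedule is feasible and sorted.
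\end{proof}

An optimal schedule may leave the set of states, so we need a way to finish. Let $(I,y)$ be a state and let $p$ be a position in slot $t$. A \emph{completion} of $(I,y,p)$ places $k-|I|-1$ jobs of $\av(I+y)$ at distinct positions after $p$, such that release dates are respected and slot $t$ receives only jobs smaller than $y$. Let $\fil(I,y,p)$ be the least possible value of the last slot used by $y$ and a completion. It is $\infty$ if no completion exists.

\begin{lemma}[$\dagger$]\label{lem:fill}
The value $\fil(I,y,p)$ is nondecreasing in $p$ and can be computed in $\Oh(|V|+|E|)$ time. Adding a completion to a sorted schedule of $I+y$ that ends with $y$ at position $p$ gives a feasible schedule of $k$ jobs.
\end{lemma}

The algorithm has three steps.
\begin{enumerate}
\item List all ideals $I$ with $I\subseteq\win(I)$.
\item In order of increasing $|I|$, compute $S(I,y)$ for all $y\in\win(I)\setminus I$ by Lemma~\ref{lem:rec}.
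\item Return the minimum of $\fil(I,y,S(I,y))$ over all states $(I,y)$.
\end{enumerate}

\subparagraph*{Runtime.}
We store the table in a binary trie, where the key of $I$ records which jobs of $\win(I)$ belong to $I$. A key can be computed in $\Oh(|V|+|E|)$ time. For each of the at most $2^k$ ideals $I$ we look up the at most $k$ values $S(I-x,x)$ once. Each of the at most $k$ states $(I,y)$ then takes $\Oh(k)$ time for the recurrence and $\Oh(|V|+|E|)$ time for $\fil$. The total is $\Oh(2^kk(|V|+|E|))$. A schedule is recovered by storing the minimizers.

\subparagraph*{Correctness of algorithm.}
Theorem~\ref{thm:alg} now follows from the next lemma.

\begin{lemma}[$\dagger$]\label{lem:corr}
The optimal makespan equals the minimum of $\fil(I,y,S(I,y))$ over all states.
\end{lemma}

The proof follows an optimal schedule until it leaves the set of states. At that moment the window contains enough released jobs to replace everything in the later slots.

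\section{The Base of the Exponent: Two Time Slots}\label{sec:base}
In this section we prove Theorem~\ref{thm:base}. We start with the problem that two slots can express.

\begin{lemma}\label{lem:two}
Let $U$ be a set of even size $u$, let $\mathcal F$ be a multiset of subsets of $U$, and let $\ell\ge1$. In polynomial time we can build an instance of $\nor$ with $n=u+\ell+|\mathcal F|$ and $k=u+2\ell$ that has makespan at most $2$ if and only if some $X\subseteq U$ of size $u/2$ contains at least $\ell$ members of $\mathcal F$.
\end{lemma}
\begin{proof}
Create a job for each element of $U$, and $\ell$ dummy jobs. For each $F\in\mathcal F$ create a set job, preceded by the elements of $F$ and by all dummy jobs. Let $m=u/2+\ell$, so that $k=2m$.

Given $X$, process $X$ and the dummy jobs in slot $1$. In slot $2$, process $U\setminus X$ and $\ell$ sets contained in $X$. Conversely, a schedule of $k$ jobs with makespan $2$ fills both slots. There are only $2m-\ell$ element and dummy jobs, so slot $2$ has at least $\ell$ set jobs. Hence slot $1$ consists of all dummy jobs and a set $X$ of $u/2$ elements that contains these sets.
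\end{proof}

\subparagraph*{Constants.}
Fix $d\ge2$ and $\eps>0$ such that $1/\eps\ge10$ is an integer, and let $w=2d$. Choose an integer $b\ge2$ with $\log_2(2b+1)+1\le2b\eps$. Let $\Pi$ be the family of $b$-element subsets of $\{1,\dots,2b\}$, so that $2^{2b}/(2b+1)\le|\Pi|\le2^{2b}$. Set
\[
W=\frac{32b^2w|\Pi|}{\eps},\quad s=\frac{4bW}{\eps},\quad L=\frac{6s}{\eps},\quad \gamma=\frac1{16b^2L^w},\quad \eta=\Big(\frac{\gamma}{s^w}\Big)^w,\quad h=\Big\lceil\frac{3ws}{\eps\eta}\Big\rceil .
\]
Finally let $q=Ks\ge h$, where the integer $K$ is large enough for Lemma~\ref{lem:robust} below. None of these numbers depends on $N$, and all asymptotics in this section are for $N\to\infty$.

By adding $\Oh(1)$ unused variables we may assume that $N=q\beta$ with $\eps\beta$ an integer. We cut an assignment into $q$ \emph{pieces} $x_1,\dots,x_q\in\{0,1\}^\beta$. It suffices to decide, for each of polynomially many $\tau$, whether some assignment satisfies exactly $\tau$ clauses. We call such an assignment a \emph{solution}.

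\subparagraph*{Constraints that survive erasures.}
A \emph{system} is a constant-size collection of constraints, each of which involves between $1$ and $w$ pieces and can be checked in polynomial time.

\begin{lemma}\label{lem:robust}
If $q$ is large enough in terms of $h$ and $\eps$, then in $\Oh(2^{\eps N})$ time we can list systems with the following properties.
\begin{enumerate}
\item[(i)] If there is a solution, then some listed system is satisfiable.
\item[(ii)] If there is no solution, then every listed system remains unsatisfiable after deleting any $h$ or fewer pieces together with the constraints that involve them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the integer polynomial of degree at most $d$ that counts the satisfied clauses. The real zeros of
\[Q(\xi_1,\dots,\xi_N)=(f(\xi)-\tau)^2+\sum_{j=1}^N(\xi_j^2-\xi_j)^2\]
are exactly the solutions. Let $x_0=(1,0,\dots,0)\in\mathbb R^\beta$. Padding each monomial to degree $w$ with the first coordinate of $x_0$, we can write, for all $x_1,\dots,x_q\in\mathbb R^\beta$,
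\[Q(x_1,\dots,x_q)=\sum_{\alpha\in\{0,\dots,q\}^w}T_\alpha(x_{\alpha_1},\dots,x_{\alpha_w}).\]
Here each $T_\alpha$ is a multilinear form with integer coefficients. Its absolute value on $0/1$ vectors is at most some $B=N^{\Oh(1)}$.

Let $\ee_0,\dots,\ee_q$ be the unit vectors of $\mathbb R^{q+1}$, and let $\mathbf g_j=(0,1^j,2^j,\dots,q^j)$ for $j=1,\dots,h$. We go through all choices of
\begin{itemize}
\item vectors $y_1,\dots,y_h\in\{0,\dots,q^{h+1}\}^\beta$, and
\item multilinear forms $\Gamma_\alpha$ on $(\mathbb R^{q+1})^w$, one for each $\alpha$, whose values on tuples of unit vectors are integers in $[-B,B]$ and satisfy $\sum_\alpha\Gamma_\alpha(\ee_{\alpha_1},\dots,\ee_{\alpha_w})=0$.
\end{itemize}
There are at most $(q^{h+1}+1)^{hN/q}N^{\Oh(1)}$ choices, which is at most $2^{\eps N/2}N^{\Oh(1)}$ for large $q$. Write $z(\ee_i)=x_i$ and $z(\mathbf g_j)=y_j$. The system of a choice has the constraints
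\begin{equation}\label{eq:con}
T_\alpha\big(z(\lambda_1),\dots,z(\lambda_w)\big)=\Gamma_\alpha(\lambda_1,\dots,\lambda_w)
\end{equation}
for all $\alpha$ and all $\lambda_1,\dots,\lambda_w\in\{\ee_0,\dots,\ee_q,\mathbf g_1,\dots,\mathbf g_h\}$. Constraints that involve none of $x_1,\dots,x_q$ are checked at once, and the choice is discarded if one fails.

For (i), take a solution $x$ and the linear map $z$ with $z(\ee_i)=x_i$. Choose $y_j=z(\mathbf g_j)$ and define $\Gamma_\alpha$ by~\eqref{eq:con}. This is a permitted choice because $Q(x)=0$, and $x$ satisfies its system.

For (ii), let $Z\subseteq\{1,\dots,q\}$, and suppose that the pieces outside $Z$ have values satisfying all constraints that avoid $Z$. We may assume $|Z|=h$. By the Vandermonde determinant, the vectors $\ee_i$ with $i\in\{0,\dots,q\}\setminus Z$ and $\mathbf g_1,\dots,\mathbf g_h$ form a basis of $\mathbb R^{q+1}$. Extend $z$ from this basis to a linear map $\tilde z$, and put $\tilde x_i=\tilde z(\ee_i)$. With $\tilde z$ in place of $z$, both sides of~\eqref{eq:con} are multilinear and agree on all tuples of basis vectors. So they agree everywhere, and
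\[Q(\tilde x_1,\dots,\tilde x_q)=\sum_\alpha\Gamma_\alpha(\ee_{\alpha_1},\dots,\ee_{\alpha_w})=0.\]
Thus $\tilde x$ is a solution.
\end{proof}

\subparagraph*{Encoding the pieces.}
We split the pieces into $K$ groups of $s$, and give each group its own \emph{region} of the universe. A region consists of $D=(2/\eps+10)\beta$ \emph{layers}, a layer consists of $W$ \emph{blocks}, and a block is a copy of $\{1,\dots,2b\}$. So a region has
\[u_0=2bWD=(1+5\eps)s\beta\]
elements. A set $X$ is \emph{balanced} if it has exactly $b$ elements in every block. A block is \emph{overfull} if it has more than $b$ elements of $X$, and $\ov(X)$ denotes the number of overfull blocks.

For each piece we build a complete $|\Pi|$-ary tree of depth $D$, in which the edges from a node to its children are indexed by $\Pi$. All of the following random choices are independent.
\begin{itemize}
\item Each node at depth $j<D$ picks a uniformly random block in layer $j+1$ of the piece's region. Its edge with index $\pi\in\Pi$ then stands for the copy of $\pi$ in that block.
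\item Each leaf receives each label in $\{0,1\}^\beta$ with probability $\theta=2^{-(1+\eps)\beta}$. With the remaining probability $1-2^{-\eps\beta}$ it receives no label.
\end{itemize}
The set of a node is the union of the sets along its path from the root. The set of a labelled leaf is called a \emph{certificate} for the piece, and it carries the label of that leaf.

\begin{lemma}\label{lem:enc}
For subsets $X$ of one region, the following hold.
\begin{enumerate}
\item[(a)] If $\ov(X)=0$, then $X$ contains at most one certificate for each piece.
\item[(b)] With probability $1-o(1)$, every $X$ contains at most $L\exp\big(\ov(X)/(16b^2w)\big)$ certificates for each piece.
\item[(c)] Fix a value for each of the $s$ pieces. With probability $1-o(1)$, some balanced $X$ contains, for each piece, a certificate labelled with its value.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a node \emph{alive} for $X$ if its set is contained in $X$.

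(a) If no block is overfull, then every node has at most one alive child.

(b) Fix a piece and a set $X$. Let $Z_j$ be the number of alive nodes at depth $j$. Let $o_j$ be the number of overfull blocks in layer $j$, and put $a_j=1+o_j|\Pi|/W$. Given the blocks picked at depths less than $j$, the number $Z_{j+1}$ is a sum of $Z_j$ independent variables in $[0,|\Pi|]$, each of mean at most $a_{j+1}$.

Put $z_0=D^4$ and $z_{j+1}=(1+1/D)a_{j+1}z_j$. If $Z_j\le z_j$, then Hoeffding's inequality gives
\[\Pr[Z_{j+1}>z_{j+1}]\le\exp\Big(-\frac{2(z_j/D)^2}{z_j|\Pi|^2}\Big)\le\exp\Big(-\frac{2D^2}{|\Pi|^2}\Big).\]
There are only $2^{\Oh(D)}$ choices of the piece, $X$ and $j$. So with probability $1-o(1)$ we have, for all pieces and all $X$,
\[Z_D\le eD^4\Lambda,\qquad\text{where }\Lambda=\exp(\ov(X)|\Pi|/W).\]

Fix such a choice of blocks, and now draw the labels. If $eD^4\Lambda\le2^{\eps\beta/2}$, then the probability that $L$ alive leaves are labelled is at most $2^{-\eps\beta L/2}\le2^{-2u_0}$. With probability $1-o(1)$ this happens for no piece and no such $X$. If $eD^4\Lambda>2^{\eps\beta/2}$, then $\Lambda\ge eD^4$ for large $\beta$, and so $Z_D\le\Lambda^2$. In both cases $X$ contains at most $L\Lambda^2$ certificates for the piece. The claim follows because $2|\Pi|/W\le1/(16b^2w)$.

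(c) Greedily pick a family $\mathcal X$ of balanced sets, any two of which differ in at least $\eps WD$ blocks. Each pick excludes at most $2^{WD}|\Pi|^{\eps WD}$ of the $|\Pi|^{WD}$ balanced sets. By the choice of $b$ we obtain $|\mathcal X|\ge2^{(1-2\eps)u_0}$.

A balanced set has exactly one alive leaf in each tree. Call the set \emph{good} if all $s$ of these leaves carry the prescribed labels, which has probability $\theta^s$. Since $(1-2\eps)(1+5\eps)\ge1+2\eps$, the expected number of good members of $\mathcal X$ is at least $2^{\eps s\beta}$, which tends to infinity.

Let $X\ne X'$ be members of $\mathcal X$ that differ in $\Delta_j$ blocks of layer $j$. In a given tree they have the same alive leaf with probability $\prod_j(1-\Delta_j/W)\le e^{-\eps D}\le e^{-2\beta}$. The trees are independent, so both sets are good with probability at most
\[(\theta^2+e^{-2\beta}\theta)^s=(1+o(1))\,\theta^{2s}.\]
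By Chebyshev's inequality a good set exists with probability $1-o(1)$.
\end{proof}

\subparagraph*{The reduction.}
We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $U$ be the union of the $K$ regions. It has $u=(1+5\eps)N$ elements, in $M=u/(2b)$ blocks. Let $\ell=\eps N$. We draw the trees once, and for each system of Lemma~\ref{lem:robust} we build a multiset $\mathcal F$ as follows.

Consider a random set $J$ of pieces to which each region contributes independently: a uniformly random set of $w$ of its pieces with probability $\gamma$, and nothing otherwise. A \emph{candidate} consists of
\begin{itemize}
\item a possible outcome $J$,
\item one certificate for each piece in $J$, such that the labels satisfy every constraint whose pieces all lie in $J$, and
\item a set $R$ with exactly one element from each of the $M$ blocks.
\end{itemize}
Its set is the union of $R$ and the certificates. We put this set into $\mathcal F$ with probability $2\ell\,b^{-M}\Pr[J]$, independently for all candidates. This probability is at most $1$ for large $N$. We accept if, for some system, the instance of Lemma~\ref{lem:two} has makespan at most $2$.

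For $X\subseteq U$, let $\nu(X,J)$ be the number of ways to make the second choice above using only certificates contained in $X$. The expected number of members of $\mathcal F$ contained in $X$ is
\begin{equation}\label{eq:mu}
\mu(X)=2\ell\cdot\prod_{\text{blocks }A}\frac{|X\cap A|}{b}\cdot\mathbb E_J[\nu(X,J)].
\end{equation}

\emph{Suppose there is a solution.} Fix a satisfiable system and values that satisfy it. Apply Lemma~\ref{lem:enc}(c) to each of the $K$ regions. With probability $1-o(1)$ there is a balanced $X\subseteq U$ that contains a certificate with the right value for every piece. Then $|X|=u/2$ and $\mu(X)\ge2\ell$. By Chernoff's bound, $X$ contains at least $\ell$ members of $\mathcal F$ with probability $1-o(1)$.

\emph{Suppose there is no solution.} Assume that Lemma~\ref{lem:enc}(b) holds in all regions, and fix a system and a set $X$ of size $u/2$. We bound the two factors in~\eqref{eq:mu} that depend on $X$.

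The numbers $t_A=|X\cap A|/b-1$ lie in $[-1,1]$, sum to zero, and are at least $1/b$ on overfull blocks. Since $1+t\le\exp(t-t^2/4)$ on $[-1,1]$,
\begin{equation}\label{eq:pen}
\prod_A\frac{|X\cap A|}{b}\le\exp\Big(-\frac{\ov(X)}{4b^2}\Big).
\end{equation}

Call a region \emph{heavy} if it has an overfull block, and \emph{light} otherwise. Let $H\le\ov(X)$ be the number of heavy regions. By Lemma~\ref{lem:enc}(a), the certificates in $X$ define a partial assignment to the pieces of the light regions. A \emph{defect} is either a single unassigned piece of a light region, or the set of pieces of a constraint that this partial assignment fully assigns and violates. If $J$ contains a defect, then $\nu(X,J)=0$.

Take a maximal collection of defects no two of which meet a common region, and let $a$ be its size. Delete all pieces of the heavy regions and of the regions met by the collection. These are at most $s(H+wa)$ pieces. By maximality, the remaining pieces are all assigned and satisfy every constraint among them. Lemma~\ref{lem:robust}(ii) gives $s(H+wa)>h$, and hence
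\begin{equation}\label{eq:many}
\eta(H+a)\ge3/\eps .
\end{equation}

Each defect meets at most $w$ regions, so it is contained in $J$ with probability at least $(\gamma/s^w)^w=\eta$. For the defects in our collection these events are independent of each other and of the contributions of the heavy regions. Now consider a heavy region with $o\ge1$ overfull blocks. By Lemma~\ref{lem:enc}(b), the expected number of ways to choose certificates in $X$ for its pieces in $J$ is at most
\[1+\gamma L^w\exp\Big(\frac{o}{16b^2}\Big)\le\Big(1+\frac1{16b^2}\Big)\exp\Big(\frac{o}{16b^2}\Big)\le\exp\Big(\frac{o}{8b^2}\Big).\]
A light region offers at most one way. Therefore $\mathbb E_J[\nu(X,J)]\le\exp\big(-\eta a+\ov(X)/(8b^2)\big)$. Using \eqref{eq:mu}, \eqref{eq:pen}, \eqref{eq:many} and $\eta\le1/(8b^2)$, we get
\[\mu(X)\le2\ell\exp\Big(-\eta a-\frac{H}{8b^2}\Big)\le2\ell\,e^{-3/\eps}.\]
So $X$ contains at least $\ell$ members of $\mathcal F$ with probability at most $(2e)^{\eps N}e^{-3N}\le e^{-2N}$. There are at most $2^{1.5N}$ sets $X$ and $\Oh(2^{\eps N})$ systems, so we accept with probability $o(1)$.

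\emph{Run time.} A tree has $|\Pi|^D\le2^{u_0/W}$ leaves, and $J$ has at most $wK$ pieces. The number of candidates is thus
\[\Oh\big(2^{wu/W}(2b)^{M}\big)=\Oh(2^{2\eps u})=\Oh(2^{3\eps N}),\]
and they can be listed with polynomial overhead. Each scheduling instance has $k=(1+7\eps)N$ and $n=\Oh(2^{3\eps N})$. Over all systems, all $\tau$, and enough repetitions to make the total error small, the time is
\[2^{(1-\delta+(8+3c)\eps)N}N^{\Oh(1)}.\]
For $\eps<\delta/(16+6c)$ this is $\Oh(2^{(1-\delta/2)N})$.
\end{proof}

\section{No Subexponential Dependence on $k$}\label{sec:w1}
With more slots we can force an equal number of chosen elements in every block directly. This loses the exact base, but it gives a deterministic reduction from a $\mathsf{W}[1]$-hard problem.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
We reduce from \textsc{Multicolored Clique}, which is $\mathsf{W}[1]$-hard~\cite{Book}. The input is a graph on $\nu\ge\kappa\ge2$ vertices, properly colored with $\kappa$ colors, and the question is whether it has a clique of size $\kappa$.

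Let $b=\lceil\log_2\nu\rceil$ and $a=\kappa b$. Take disjoint blocks $B_1,\dots,B_\kappa$ of $2b$ elements each, and give the vertices $v$ of color $i$ distinct $b$-element sets $\pi_v\subseteq B_i$. Create the following jobs.
\begin{itemize}
\item For each element $x$, a chain $x_1\prec\dots\prec x_{\kappa+1}$.
\item For each $i$ and $x\in B_i$, a job $x^*$ with $x_i\prec x^*$.
\item For each edge $vv'$, a job preceded by $x_{\kappa+1}$ for all $x\in\pi_v\cup\pi_{v'}$.
\end{itemize}
Suppose that slot $1$ contains $x_1$ exactly for the elements $x$ of a set $X$ of size $a$. Let $n_t(X)$ be the number of the above jobs that could then be finished by slot $t$ with unlimited machines in the later slots. Let $e(X)$ count the edges $vv'$ with $\pi_v\cup\pi_{v'}\subseteq X$. Then $n_1(X)=a$ and
\begin{align*}
n_{i+1}(X)&=(2i+1)a+2b(i-1)+|X\cap B_i|\qquad(1\le i\le\kappa),\\
n_{\kappa+2}(X)&=(2\kappa+4)a+e(X).
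\end{align*}
Let $n_t^*$ be the value of these expressions when $|X\cap B_i|=b$ for all $i$ and $e(X)=\binom\kappa2$, and let $n_0^*=0$. Set $m=4a+4b+\binom\kappa2$ and $k=(\kappa+2)m$. For $t=1,\dots,\kappa+2$, add a set $F_t$ of $m-(n_t^*-n_{t-1}^*)>0$ filler jobs, each preceded by all jobs of $F_{t-1}$, where $F_0=\emptyset$. We claim that makespan $\kappa+2$ is possible if and only if there is a clique of size $\kappa$.

Given a clique, let $X$ be the union of its sets $\pi_v$. Start the chains of $X$ in slot $1$ and the other chains in slot $2$, and process everything else as early as possible. Each of the first $\kappa+2$ slots then holds exactly $m$ jobs.

Conversely, a schedule of $k$ jobs with makespan $\kappa+2$ fills every slot. If some job of $F_1$ is not in slot $1$, then the first two slots hold at most $|F_1|+4a+2b<2m$ jobs, which is impossible. So slot $1$ consists of $F_1$ and the first chain jobs of a set $X$ of size $a$. By slot $t$ at most $tm-n_t^*+n_t(X)$ jobs are finished, and so $n_t(X)\ge n_t^*$ for all $t$. This gives $|X\cap B_i|\ge b$ for every $i$, and equality holds because $|X|=\kappa b$. Thus $X$ contains the set of at most one vertex of each color. The last inequality reads $e(X)\ge\binom\kappa2$, so these vertices form a clique of size $\kappa$.

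The instance has size $\nu^{\Oh(1)}$, and $b\le k=\Oh(\kappa^3b)$. If $\sigma(b)\ge\kappa^3$, then $2^{k/\sigma(k)}=\nu^{\Oh(1)}$ and the assumed algorithm runs in polynomial time. Otherwise $\nu$ is bounded by a computable function of $\kappa$, and we use brute force. Hence \textsc{Multicolored Clique} would be in $\mathsf{FPT}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
We solved $\withr$ in $\Oh(2^kk(|V|+|E|))$ time. The exponent is optimal up to a constant factor unless $\mathsf{FPT}=\mathsf{W}[1]$, and the base is optimal under the \textsc{Max-3-SAT} hypothesis.

We do not know whether the optimality of the base also follows from the hardness of finding cliques in hypergraphs. Low-degree polynomials enter our proof only through Lemma~\ref{lem:robust}, so it would suffice to prove that lemma for arbitrary constraints on the pieces.

The instances behind Theorem~\ref{thm:base} have exponentially many jobs in terms of $k$, although the rate can be made arbitrarily small. Is there a $(2-\eps)^k$ time algorithm when $n$ is polynomial in $k$?

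\appendix
\section{Omitted Proofs from Section~\ref{sec:alg}}\label{app}

\subsection{Number of states: Proof of Lemma~\ref{lem:count}}
Given a string of $k$ bits, start with $I=\emptyset$ and scan the jobs in increasing order. Whenever all predecessors of the current job are in $I$, read the next bit and add the job to $I$ if the bit is $1$. Stop when the bits or the jobs run out. This takes $\Oh(|V|+|E|)$ time.

The predecessors of a job are scanned before the job itself. So the jobs at which a bit is read are exactly those of $\win(I)$, for the final $I$. Hence every output is an ideal with $I\subseteq\win(I)$. Conversely, every such ideal is the output for the string that records which jobs of $\win(I)$ it contains, padded with zeros. This proves the first claim.

Let $(I,y)$ be a state and $x\in\max(I)$. Then $x\in\av(I-x)$, and
\[I\subseteq(I-x)\cup\av(I-x)\subseteq I\cup\av(I).\]
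Every job of $I$ is among the $k$ smallest jobs of the last set, and therefore also among the $k$ smallest jobs of the middle one. So $I\subseteq\win(I-x)$, and $(I-x,x)$ is a state.\qed

\subsection{The sub-procedure $\fil$: Proof of Lemma~\ref{lem:fill}}
A completion of $(I,y,p)$ is also a completion of $(I,y,p')$ for every $p'\le p$. This gives monotonicity.

Let $t=\lceil p/m\rceil$. A job $j\in\av(I+y)$ may use exactly the positions greater than
\[\max\{m(r_j-1),\,p\}\quad\text{if }j<y,\qquad\max\{m(r_j-1),\,mt\}\quad\text{if }j>y.\]
This threshold is nondecreasing in $j$. It is therefore optimal to take the $k-|I|-1$ smallest jobs of $\av(I+y)$, in increasing order, and to put each at the first free position it may use. If there are not enough jobs, the value is $\infty$. The computation takes $\Oh(|V|+|E|)$ time.

For feasibility, note that every added job has all its predecessors in $I+y$, and these finish by slot $t$. So only a job added to slot $t$ could violate a precedence constraint. Such a job is smaller than $y$, whereas the jobs of $I+y$ in slot $t$ are at least $y$. None of them is its predecessor.\qed

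\subsection{Correctness: Proof of Lemma~\ref{lem:corr}}
By Lemma~\ref{lem:fill}, every finite value $\fil(I,y,S(I,y))$ is the makespan of a feasible schedule of $k$ jobs. It remains to show that one of these values is at most the optimum.

Take an optimal sorted schedule. Let its jobs be $y_1,\dots,y_k$, at positions $p_1<\dots<p_k$ in slots $t_1\le\dots\le t_k$. Put $I_i=\{y_1,\dots,y_i\}$.

We may assume that $(\emptyset,y_1)$ is a state. Otherwise $\win(\emptyset)$ consists of $k$ jobs without predecessors, all smaller than $y_1$ and hence released by slot $t_1$. We can then replace $y_1,\dots,y_k$ by these jobs and sort again.

Let $i$ be the largest index such that $(I_{i-1},y_i)$ is a state. Then $S(I_{i-1},y_i)\le p_i$. By monotonicity it suffices to show that $\fil(I_{i-1},y_i,p_i)\le t_k$. This is clear if $i=k$, so let $i<k$.

We have $I_{i+1}\subseteq I_i\cup\av(I_i)$, but $I_{i+1}\not\subseteq\win(I_i)$ by the choice of $i$. Thus $\win(I_i)$ has exactly $k$ jobs, all smaller than the largest job of $I_{i+1}$. In particular, all of them are released by slot $t_{i+1}$.

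Keep the jobs that follow $y_i$ in slot $t_i$, and let $a$ be their number. They belong to $\av(I_i)$, and they are smaller than $y_i$ because the schedule is sorted. The other $k-i-a$ jobs after $y_i$ lie in slots that are later than $t_i$ and not earlier than $t_{i+1}$. At least $k-i-a$ jobs of $\win(I_i)$ are neither in $I_i$ nor kept. These belong to $\av(I_i)$ and are released in time, so they can take over those positions. The result is a completion of $(I_{i-1},y_i,p_i)$ that ends in slot $t_k$.\qed

\end{document}
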